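\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\al}{{\alpha}}
\newcommand{\oal}{{\overline\alpha}}
\newcommand{\lm}{{\lambda}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\ess}{{\mathrm{ess}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\as}[1]{\left\langle #1\right\rangle}

\begin{document}
\title[An exact Cheeger formula]{An exact Cheeger formula for unbounded graph Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We show that the bottom of the spectrum of every weighted graph equals an isoperimetric constant, maximized over metrics. This sharpens the Cheeger inequality of Bauer, Keller and Wojciechowski to an identity and yields a two-sided Cheeger inequality with optimal constants. Both results extend to the essential spectrum. For the spectral gap of a graph with $N$ vertices, the upper bound holds with a factor $\log N$, and this order is best possible.
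\end{abstract}
\maketitle

\section{Introduction}

In 2012 Bauer, Keller and Wojciechowski \cite{BKW} found a version of Cheeger's inequality \cite{Ch} for infinite graphs which, unlike those of \cite{Do,DK}, applies to unbounded Laplacians. They weigh each boundary edge by its length in an intrinsic metric $d$ and prove
\begin{equation}\label{e:BKW}
\lm_0(L)\ge \al_d^2/2
\end{equation}
for the resulting isoperimetric constant $\al_d$. The factor $1/2$ cannot be improved. Nevertheless, the estimate can miss the spectrum completely: we exhibit a graph with $\lm_0(L)>0$ and purely discrete spectrum on which $\al_d=0$ for \emph{every} intrinsic metric. This raises the question whether some isoperimetric constant of this kind determines $\lm_0(L)$ on all graphs.

In this paper we answer this question affirmatively. We keep the boundary measure $|\partial W|_d$ of \cite{BKW}, but we admit metrics that are not intrinsic and charge each set for the lengths of its own edges. The outcome is the identity
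\begin{equation}\label{e:main}
\lm_0(L)=\max_{\rho}\inf_{W}\frac1{m(W)}\Big(|\partial W|_\rho-\frac12\sum_{x,y\in W}b(x,y)\frac{\rho(x,y)^2}{1-\rho(x,y)}\Big),
\end{equation}
where $\rho$ runs through the pseudo metrics with values in $[0,1)$ and $W$ through the non-empty finite sets. An explicit choice of $\rho$ gives back \eqref{e:BKW}. We also extend $\al_d$ itself to metrics that are not intrinsic, and we show that $\oal=\sup_d\al_d$ satisfies
\[
\oal^2/2\le\lm_0(L)\le4\,\oal^2
\]
with both constants optimal. No assumption on degrees, local finiteness, completeness or curvature is made. The optimal metric comes from a positive supersolution and is usually not explicit. Thus \eqref{e:main} is a variational principle: each metric gives a lower bound, and the best one loses nothing.

Let us place these results in the literature. For jump forms over a probability space, Chen and Wang \cite{CW} had already used edge lengths satisfying the intrinsic condition, and they obtained \eqref{e:BKW} with a denominator between $1$ and $2$. Keller and Mugnolo \cite{KM} optimize over all such edge lengths and treat $p$-Laplacians. For recent estimates of this type for Dirichlet-to-Neumann operators, see \cite{NP}. Upper bounds in terms of $\al_d$ are known if $d$ is uniformly discrete \cite{BKW,KM}, and there are Buser inequalities under curvature assumptions \cite{Liu}. If the boundary measure is replaced by a capacity, then two-sided bounds in the spirit of Maz'ya are available, see \cite{HMW}.

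Our proof of \eqref{e:main} combines a co-area formula with three known tools: the discrete Picone inequality \cite{Am}, the Allegretto--Piepenbrink theorem \cite{Fi,HK,KPP}, and the divergence argument of \cite{DKa} and \cite[Section~6]{BKW}. For the link between Cheeger constants and vector fields in the continuum, see \cite{Gr}.

Section~\ref{s:setup} contains the definitions. The main theorems are stated and proven in Section~\ref{s:main}, and Section~\ref{s:pot} extends the identity to potentials and $p$-Laplacians. In Section~\ref{s:finite} we determine how much of the upper bound survives for the spectral gap of finite graphs. The example announced above is given in Section~\ref{s:example}.

\section{The set up}\label{s:setup}

\subsection{Graphs}
We work in the setting of \cite{BKW,KL}. The set $X$ is countably infinite, except in Section~\ref{s:finite} where it is finite. For a function $V:X\to\R$ and a finite set $W$ we write $V(W)=\sum_{x\in W}V(x)$. We fix a measure $m:X\to(0,\infty)$ and a \emph{graph} $b$, that is, a symmetric map $b:X\times X\to[0,\infty)$ which vanishes on the diagonal and has
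\[
n(x)=\sum_{y\in X}b(x,y)<\infty,\qquad x\in X.
\]
We write $x\sim y$ if $b(x,y)>0$.

\subsection{Metrics}
A pseudo metric $d$ on $X$ is called \emph{admissible} if
\[
m_d(x)=\sum_{y\in X}b(x,y)d(x,y)^2<\infty,\qquad x\in X.
\]
Every bounded pseudo metric is admissible. If $m_d\le m$, then $d$ is called \emph{intrinsic}, see \cite{FLW}.

Let $\mathcal R$ be the set of pseudo metrics with values in $[0,1)$. Recall that an increasing concave function vanishing at $0$ maps pseudo metrics to pseudo metrics. Hence, every $h:X\to(0,\infty)$ defines an element of $\mathcal R$ by
\[
\rho_h(x,y)=1-\frac{h(x)\wedge h(y)}{h(x)\vee h(y)}=1-e^{-|\log h(x)-\log h(y)|}.
\]

\subsection{Isoperimetric constants}
For admissible $d$ and finite $W\subseteq X$ let
\[
|\partial W|_d=\sum_{x\in W}\sum_{y\in X\setminus W}b(x,y)d(x,y).
\]
This sum converges by the Cauchy--Schwarz inequality. Given a non-empty family $\W$ of non-empty finite sets, we put
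\[
\al_d(\W)=\inf_{W\in\W}\frac{|\partial W|_d}{(m\vee m_d)(W)},\qquad
\oal(\W)=\sup_{d\text{ admissible}}\al_d(\W),
\]
where $m\vee m_d$ is the pointwise maximum. For $\rho\in\mathcal R$ we define the \emph{reduced perimeter}
\[
P_\rho(W)=|\partial W|_\rho-\frac12\sum_{x,y\in W}b(x,y)\frac{\rho(x,y)^2}{1-\rho(x,y)}
\]
and the constant
\[
\beta_\rho(\W)=\inf_{W\in\W}\frac{P_\rho(W)}{m(W)}.
\]
If $\W$ consists of all non-empty finite subsets of $U\subseteq X$, then we write $U$ in place of $\W$, and for $U=X$ we drop the argument. For intrinsic $d$ we have $m\vee m_d=m$, so that $\al_d$ is exactly the constant of \cite{BKW}.

\subsection{Graph Laplacians}
Let $C_c(X)$ be the space of finitely supported real functions. The norm and the scalar product of $\ell^2(X,m)$ are denoted by $\|\cdot\|$ and $\as{\cdot,\cdot}$. The closure of the form
\[
Q(u)=\frac12\sum_{x,y\in X}b(x,y)(u(x)-u(y))^2,\qquad u\in C_c(X),
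\]
is again denoted by $Q$. We write $D$ for its domain and $L$ for the associated selfadjoint operator, see \cite{KL}. Then
\[
\lm_0(L)=\inf\sigma(L)=\inf_{0\ne u\in C_c(X)}\frac{Q(u)}{\|u\|^2}.
\]
We set $\lm_0^{\ess}(L)=\inf\sigma_{\ess}(L)$, with $\inf\emptyset=\infty$.

\section{Cheeger identities and inequalities}\label{s:main}
Throughout this section, $b$ is an arbitrary graph over $(X,m)$.

\subsection{Main results}

\begin{thm}\label{t:identity}
\[
\lm_0(L)=\max_{\rho\in\mathcal R}\beta_\rho.
\]
The maximum is attained at $\rho_h$ for some $h:X\to(0,\infty)$.
\end{thm}

The next theorem contains \eqref{e:BKW} and supplies a converse.

\begin{thm}\label{t:twosided}
\[
\frac{\oal^2}{2}\le\lm_0(L)\le4\,\oal^2.
\]
Neither of the constants $1/2$ and $4$ can be improved.
\end{thm}

For the essential spectrum we use the constants at infinity
\[
\beta_{\rho,\infty}=\sup_{K\text{ finite}}\beta_\rho(X\setminus K),\qquad
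\oal_\infty=\sup_{K\text{ finite}}\oal(X\setminus K).
\]
For intrinsic metrics, the lower bound below was shown in \cite[Theorem~3.3]{BKW} under the hypothesis $C_c(X)\subseteq D(L)$.

\begin{thm}\label{t:ess}
\[
\lm_0^{\ess}(L)=\max_{\rho\in\mathcal R}\beta_{\rho,\infty}
\qquad\text{and}\qquad
\frac{\oal_\infty^2}{2}\le\lm_0^{\ess}(L)\le4\,\oal_\infty^2.
\]
In particular, $L$ has purely discrete spectrum if and only if $\oal_\infty=\infty$.
\end{thm}

\begin{Remark}
(a) The lower bounds on the spectrum do not use the triangle inequality. So the theorems remain true if symmetric non-negative functions are allowed in place of pseudo metrics, as in \cite{CW,KM}.

(b) Taking $\rho(x,y)=(1-\eps)|1_W(x)-1_W(y)|$ shows that $\sup_\rho P_\rho(W)=Q(1_W)$. Exchanging the two optimizations in \eqref{e:main} therefore gives the classical upper bound $\inf_WQ(1_W)/m(W)$.
\end{Remark}

\subsection{A co-area formula}
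With a view to Section~\ref{s:pot}, we prove the first four lemmas for an arbitrary exponent $p\in(1,\infty)$. For $\rho\in\mathcal R$ put
\[
A=\rho^{p-1},\qquad B=\Big(\frac{\rho}{1-\rho}\Big)^{p-1}.
\]
For $u\in C_c(X)$ and finite $W$ let
\begin{align*}
Q_p(u)&=\frac12\sum_{x,y\in X}b(x,y)|u(x)-u(y)|^p,\\
P_{p,\rho}(W)&=\sum_{x\in W}\sum_{y\in X\setminus W}b(x,y)A(x,y)-\frac12\sum_{x,y\in W}b(x,y)(B-A)(x,y).
\end{align*}
Then $Q_2=Q$ and $P_{2,\rho}=P_\rho$.

\begin{lemma}\label{l:coarea}
Let $\rho\in\mathcal R$ and $0\le f\in C_c(X)$. Then,
\begin{multline*}
\int_0^\infty P_{p,\rho}(\{f>t\})\,dt\\
=\frac12\sum_{x,y\in X}b(x,y)\Big(A(x,y)\big(f(x)\vee f(y)\big)-B(x,y)\big(f(x)\wedge f(y)\big)\Big).
\end{multline*}
\end{lemma}
\begin{proof}
The sum converges absolutely, since $A\le1$, $n<\infty$, and only finitely many terms involving $B$ are non-zero. For $f=1_W$ the right hand side equals $P_{p,\rho}(W)$. In general, put $f_t=1_{\{f>t\}}$. Then $f(x)\vee f(y)=\int_0^\infty f_t(x)\vee f_t(y)\,dt$, and the same holds with $\wedge$. As there are only finitely many different functions $f_t$, the claim follows by linearity.
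\end{proof}

\subsection{Form estimates}

\begin{lemma}\label{l:form}
For $\rho\in\mathcal R$ and $u\in C_c(X)$,
\[
Q_p(u)\ge\int_0^\infty P_{p,\rho}(\{|u|^p>t\})\,dt.
\]
In particular, $Q(u)\ge\beta_\rho(\W)\|u\|^2$ whenever all non-empty sets $\{u^2>t\}$, $t>0$, belong to $\W$.
\end{lemma}
\begin{proof}
Let $r\ge s\ge0$ and $0<\delta<1$. By convexity,
\[
r^p=\Big(\delta\,\frac{r-s}{\delta}+(1-\delta)\frac{s}{1-\delta}\Big)^p
\le\frac{(r-s)^p}{\delta^{p-1}}+\frac{s^p}{(1-\delta)^{p-1}}.
\]
This gives Picone's inequality
\[
(r-s)^p\ge\delta^{p-1}r^p-\Big(\frac\delta{1-\delta}\Big)^{p-1}s^p,
\]
which is also true for $\delta=0$. We apply it with $r=|u(x)|\vee|u(y)|$, $s=|u(x)|\wedge|u(y)|$ and $\delta=\rho(x,y)$. Since $|u(x)-u(y)|\ge r-s$, the first claim follows from Lemma~\ref{l:coarea} with $f=|u|^p$. The second one follows from $\int_0^\infty m(\{u^2>t\})\,dt=\|u\|^2$.
\end{proof}

For the converse we need the Allegretto--Piepenbrink theorem, see \cite{HK,KPP} for $p=2$ and \cite{Fi} for general $p$. We give the short proof of the version used here. Let $\phi(s)=|s|^{p-1}\operatorname{sgn}s$.

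\begin{lemma}\label{l:AP}
Let $V:X\to\R$ satisfy $Q_p(u)\ge\sum_xV(x)|u(x)|^p$ for all $u\in C_c(X)$. Then there is $h:X\to(0,\infty)$ with
\begin{equation}\label{e:super}
\sum_{y\in X}b(x,y)\,\phi\Big(1-\frac{h(y)}{h(x)}\Big)\ge V(x),\qquad x\in X.
\end{equation}
\end{lemma}
The terms of this series are at most $b(x,y)$, so \eqref{e:super} forces it to converge absolutely.
\begin{proof}
We may treat each connected component separately, so let the graph be connected. Fix $o\in X$ and finite connected sets $K_1\subseteq K_2\subseteq\dots$ which contain $o$ and cover $X$. Let $h_j$ minimize $Q_p(u)-\sum_xV(x)|u(x)|^p$ among the functions supported in $K_j$ with $\sum_x|u(x)|^p=1$, and let $\nu_j\ge0$ be the minimum. Passing to $|h_j|$, we may assume $h_j\ge0$. The Euler--Lagrange equation reads
\[
\sum_{y\in X}b(x,y)\phi\big(h_j(x)-h_j(y)\big)=(V(x)+\nu_j)h_j(x)^{p-1},\qquad x\in K_j.
\]
If $h_j$ vanishes at $x\in K_j$, then it vanishes at all neighbors of $x$. Hence, $h_j>0$ on $K_j$, and we rescale so that $h_j(o)=1$. With $\psi(s)=1-\phi(1-s)$ we obtain
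\begin{equation}\label{e:psi}
\sum_{y\in X}b(x,y)\,\psi\Big(\frac{h_j(y)}{h_j(x)}\Big)\le n(x)-V(x),\qquad x\in K_j.
\end{equation}
The function $\psi$ is continuous and non-negative on $[0,\infty)$, and it tends to infinity. So, for fixed $x\sim y$, the ratios $h_j(y)/h_j(x)$ and $h_j(x)/h_j(y)$ stay bounded as $j\to\infty$. By connectedness, $h_j(x)$ eventually stays in a compact subset of $(0,\infty)$ for each $x$. Therefore, a subsequence converges pointwise to some $h>0$. By Fatou's lemma, $h$ satisfies \eqref{e:psi} on all of $X$, which is \eqref{e:super}.
\end{proof}

\begin{lemma}\label{l:div}
If $h:X\to(0,\infty)$ satisfies \eqref{e:super}, then $P_{p,\rho_h}(W)\ge V(W)$ for all finite $W\subseteq X$.
\end{lemma}
\begin{proof}
Let $\rho=\rho_h$ and $\theta(x,y)=\phi(1-h(y)/h(x))$. Then $\theta(x,y)=A(x,y)$ if $h(y)\le h(x)$, and $\theta(x,y)=-B(x,y)$ if $h(y)\ge h(x)$. Hence,
\[
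\theta(x,y)\le A(x,y),\qquad\theta(x,y)+\theta(y,x)=-(B-A)(x,y).
\]
Now sum \eqref{e:super} over $x\in W$, and use the inequality for $y\notin W$ and the equality for $y\in W$.
\end{proof}

\subsection{Comparison of the constants}
We now return to $p=2$.

\begin{lemma}\label{l:compare}
Let $W$ be finite and let $\W$ be a family as above.
\begin{itemize}
\item[(a)] Let $d$ be admissible and $t\ge0$. Then $\rho=1+td-\sqrt{1+t^2d^2}$ belongs to $\mathcal R$, and
\begin{equation}\label{e:sqrt}
P_\rho(W)=t|\partial W|_d-\sum_{x\in W}\sum_{y\in X}b(x,y)\big(\sqrt{1+t^2d(x,y)^2}-1\big).
\end{equation}
For $t=\al_d(\W)$ we have $\beta_\rho(\W)\ge\al_d(\W)^2/2$.
\item[(b)] Let $d$ be admissible and $\gamma\ge0$. If $|\partial W|_d-\frac12m_d(W)\ge\gamma\, m(W)$ for all $W\in\W$, then $\gamma\le2\,\oal(\W)^2$.
\item[(c)] For every $h:X\to(0,\infty)$ we have $\beta_{\rho_h}(\W)\le4\,\oal(\W)^2$.
\end{itemize}
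\end{lemma}
\begin{proof}
(a) The function $s\mapsto1+s-\sqrt{1+s^2}$ is increasing and concave, vanishes at $0$, and maps $[0,\infty)$ into $[0,1)$. So $\rho\in\mathcal R$. From $(1-\rho)^{\pm1}=\sqrt{1+t^2d^2}\mp td$ we get
\[
\frac{\rho^2}{1-\rho}=(1-\rho)+\frac1{1-\rho}-2=2\big(\sqrt{1+t^2d^2}-1\big),
\]
and \eqref{e:sqrt} follows. For $t=\al_d(\W)$ and $W\in\W$, the inequality $\sqrt{1+z}-1\le z/2$ yields
\[
P_\rho(W)\ge t^2(m\vee m_d)(W)-\frac{t^2}2m_d(W)\ge\frac{t^2}2m(W).
\]

(b) We may assume $\gamma>0$. For $d'=d/\sqrt{2\gamma}$ the hypothesis becomes $|\partial W|_{d'}\ge\sqrt{\gamma/2}\,(m+m_{d'})(W)$. Thus, $\al_{d'}(\W)^2\ge\gamma/2$.

(c) Let $\rho=\rho_h$ and $d=\rho_{\sqrt h}$. Then $1-\rho=(1-d)^2$, so that
\[
\rho=2d-d^2,\qquad\frac{\rho^2}{2(1-\rho)}=\frac{d^2(2-d)^2}{2(1-d)^2}\ge d^2.
\]
Using the first relation on the boundary of $W$ and the second one inside $W$, we find $P_\rho(W)\le2|\partial W|_d-m_d(W)$. If $\beta_\rho(\W)\ge0$, then (b) applies with $\gamma=\beta_\rho(\W)/2$. Otherwise, there is nothing to prove.
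\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:identity}]
Lemma~\ref{l:form} gives $\lm_0(L)\ge\beta_\rho$ for all $\rho\in\mathcal R$. Lemmas~\ref{l:AP} and~\ref{l:div} with $V=\lm_0(L)m$ give a function $h$ with $\beta_{\rho_h}\ge\lm_0(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:twosided}]
The two inequalities follow from Theorem~\ref{t:identity} together with parts (a) and (c) of Lemma~\ref{l:compare}. Optimality is shown in Examples~\ref{eg:half} and~\ref{eg:four} below.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ess}]
Let $\rho\in\mathcal R$ and let $K$ be finite. By Lemma~\ref{l:form},
\[
Q(u)\ge\beta_\rho(X\setminus K)\|u\|^2
\]
for all $u\in C_c(X)$ which vanish on $K$. This extends to all $u\in D$ which vanish on $K$. Indeed, if $u_j\in C_c(X)$ converge to $u$ in the form norm, then so do the functions $u_j1_{X\setminus K}$. For $\lm>\lm_0^{\ess}(L)$, the spectral subspace of $L$ for $[0,\lm]$ has infinite dimension, so it contains some $u\ne0$ which vanishes on $K$. Hence, $\beta_\rho(X\setminus K)\le\lm$. This shows $\beta_{\rho,\infty}\le\lm_0^{\ess}(L)$.

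For the converse, let $R=(L+1)^{-1}$ and $\kappa=(\lm_0^{\ess}(L)+1)^{-1}\in[0,1]$. Since $\sigma_{\ess}(R)\subseteq[0,\kappa]$, the operator $T=(R-\kappa)_+^{1/2}$ is compact, and $\|T\|\le1$. So there are finite sets $\emptyset=K_0\subseteq K_1\subseteq\dots$ which cover $X$ and satisfy $\|T1_{X\setminus K_j}\|\le2^{-j}$. Define $\omega=2^{1-j}$ on $K_{j+1}\setminus K_j$. For $f\in C_c(X)$ and $f_j=f1_{K_{j+1}\setminus K_j}$ we have
\[
\|Tf\|^2\le\Big(\sum_{j\ge0}2^{-j}\|f_j\|\Big)^2\le2\sum_{j\ge0}2^{-j}\|f_j\|^2=\as{\omega f,f}.
\]
As $R\le\kappa+T^2$, it follows that $\as{Rf,f}\le\as{(\kappa+\omega)f,f}$. Given $u\in C_c(X)$, we take $f=u/(\kappa+\omega)$ and obtain from the Cauchy--Schwarz inequality
\[
\as{u,f}^2\le\big(Q(u)+\|u\|^2\big)\as{Rf,f}\le\big(Q(u)+\|u\|^2\big)\as{u,f}.
\]
Thus, $Q(u)\ge\as{vu,u}$ with $v=(\kappa+\omega)^{-1}-1$. Lemmas~\ref{l:AP} and~\ref{l:div} with $V=vm$ now give a function $h$ such that
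\[
\beta_{\rho_h}(X\setminus K_j)\ge\frac1{\kappa+2^{1-j}}-1\longrightarrow\lm_0^{\ess}(L),\qquad j\to\infty.
\]
This proves the identity, with the maximum attained at $\rho_h$. The two inequalities follow by applying Lemma~\ref{l:compare} (a) and (c) to the sets $X\setminus K$.
\end{proof}

\begin{Remark}
Formula \eqref{e:sqrt} also recovers the stronger bound known for $n\le m$, compare \cite{CW} and \cite[Theorem~3.2]{BKW}. Let $s>0$, take $t=s\al_d$, and use $\sqrt{1+z}-1\le((s-1)^2+z)/(2s)$. This gives
\[
\lm_0(L)\ge\sup_{s>0}\Big(\frac{s\al_d^2}2-\frac{(s-1)^2}{2s}\Big)=1-\sqrt{1-\al_d^2}
\]
for every admissible $d$. In particular, the assumption in \cite{BKW} that $d\ge1$ on all edges or $d\le1$ on all edges is not needed.
\end{Remark}

\subsection{Optimality of the constants}

\begin{eg}\label{eg:half}
Let $X=\mathbb Z$ and $q>1$. Consider the path with $b(k,k+1)=q^k$ and $m=n$. The metric $d(k,l)=|k-l|$ is intrinsic. If $k$ is the largest element of $W$, then $|\partial W|_d\ge q^k$ and $m(W)\le q^k(q+1)/(q-1)$. So $\oal\ge(q-1)/(q+1)$.

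The unitary map $u\mapsto\sqrt m\,u$ transforms $L$ into the operator on $\ell^2(\mathbb Z)$ with diagonal entries $1$ and entries $-\sqrt q/(q+1)$ between neighbors. Hence, $\lm_0(L)=(\sqrt q-1)^2/(q+1)$ and
\[
\frac{\lm_0(L)}{\oal^2}\le\frac{q+1}{(\sqrt q+1)^2}\longrightarrow\frac12,\qquad q\to1.
\]
\end{eg}

\begin{eg}\label{eg:four}
Let $X=\{0,1,2,\dots\}$ and $\eps>0$. Consider a path with
\[
b(1,2)=1,\quad\sum_{k\ne1}\frac1{b(k,k+1)}=\eps,\quad m(0)=1,\quad\sum_{k\ge1}m(k)=\eps.
\]
For $u\in C_c(X)$ and $x\in X$ we have
\[
u(x)^2\le\Big(\sum_{k\ge0}|u(k)-u(k+1)|\Big)^2\le(1+\eps)Q(u).
\]
So $\lm_0(L)\ge(1+\eps)^{-2}$. On the other hand, testing with $W=\{0,1\}$ gives, for every $d$,
\[
\al_d\le\frac{d(1,2)}{m(0)+m_d(1)}\le\frac{d(1,2)}{1+d(1,2)^2}\le\frac12.
\]
Therefore, $\lm_0(L)/\oal^2\ge4(1+\eps)^{-2}$.
\end{eg}

\section{Potentials and $p$-Laplacians}\label{s:pot}
Cheeger inequalities with intrinsic metrics were obtained for non-negative potentials in \cite[Section~4]{BKW} and for $p$-Laplacians in \cite{KM}. Both can be replaced by an identity, in which the potential may have either sign. For $p\in(1,\infty)$ and $c:X\to\R$ let
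\[
\lm_{p,c}=\inf_{0\ne u\in C_c(X)}\frac{Q_p(u)+\sum_xc(x)|u(x)|^p}{\sum_xm(x)|u(x)|^p}\in[-\infty,\infty).
\]

\begin{thm}\label{t:p}
For $V:X\to\R$ the following are equivalent.
\begin{itemize}
\item[(i)] $Q_p(u)\ge\sum_xV(x)|u(x)|^p$ for all $u\in C_c(X)$.
\item[(ii)] There is $\rho\in\mathcal R$ with $P_{p,\rho}(W)\ge V(W)$ for all finite $W\subseteq X$.
\end{itemize}
Consequently,
\[
\lm_{p,c}=\max_{\rho\in\mathcal R}\ \inf_{\emptyset\ne W\text{ finite}}\frac{P_{p,\rho}(W)+c(W)}{m(W)}.
\]
\end{thm}
\begin{proof}
Lemmas~\ref{l:AP} and~\ref{l:div} show that (i) implies (ii). The converse follows from Lemma~\ref{l:form} and $\int_0^\infty V(\{|u|^p>t\})\,dt=\sum_xV(x)|u(x)|^p$. For the formula, apply the equivalence to $V=\lm m-c$ with $\lm\in\R$.
\end{proof}

\section{The spectral gap of finite graphs}\label{s:finite}
In this section $X$ has $N\ge2$ elements. Dividing $b$ and $m$ by the same constant, we assume $m(X)=1$. The spectral gap $\lm_1(L)$ is the largest number with $Q(u)\ge\lm_1(L)\Var(u)$ for all $u$, where
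\[
\Var(u)=\min_{a\in\R}\|u-a\|^2=\frac12\sum_{x,y\in X}m(x)m(y)(u(x)-u(y))^2.
\]
Let $\W_1=\{W\subseteq X\mid0<m(W)\le m(X)/2\}$ and $\oal_1=\oal(\W_1)$.

For intrinsic $d$, the bound $\lm_1(L)\ge\al_d(\W_1)^2/2$ is known \cite{CW,KM}. Even for the best such $d$ it can be off by a factor of order $N$. For instance, the star with unit weights and $N\ge3$ has $\lm_1(L)=1$, while a set of $\lfloor N/2\rfloor$ leaves shows $\al_d(\W_1)^2\le1/\lfloor N/2\rfloor$. With $\oal_1$ the loss is only logarithmic.

\begin{thm}\label{t:gap}
There is a universal constant $C$ such that
\[
\frac{\oal_1^2}2\le\lm_1(L)\le C(\log N)\,\oal_1^2.
\]
The factor $\log N$ cannot be replaced by one of smaller order.
\end{thm}

We use the following theorem of Chang, Naor and Ren \cite{CNR}. There is a universal $C_0$ such that every set $Y\subseteq\ell^1$ with at most $N$ points admits a map $T:Y\to\ell^2$ with
\begin{equation}\label{e:CNR}
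\|y-z\|_1\le\|Ty-Tz\|_2\le\kappa\|y-z\|_1,\qquad y,z\in Y,
\end{equation}
where $\kappa=C_0\sqrt{\log N}$. Passing from cuts to $\ell^1$ by duality and then to $\ell^2$ by an embedding is a standard strategy for sparsest cuts and nonlinear spectral gaps, see \cite{CNR,Na}.

\begin{proof}
Let $a$ be a median of a function $u$. The non-empty level sets of $(u-a)_\pm$ belong to $\W_1$. So Lemma~\ref{l:form} and Lemma~\ref{l:compare}~(a) give
\[
Q(u)\ge Q((u-a)_+)+Q((u-a)_-)\ge\frac{\oal_1^2}2\|u-a\|^2\ge\frac{\oal_1^2}2\Var(u).
\]
This is the lower bound. For the upper bound we may assume that $\lm_1=\lm_1(L)>0$.

\emph{Step 1: Duality.} Consider
\[
\Phi(d,\mu)=\sum_{W\in\W_1}\mu(W)\Big(|\partial W|_d-\frac12m_d(W)\Big),
\]
where $d$ is a pseudo metric with values in $[0,1]$, and $\mu:\W_1\to[0,\infty)$ satisfies $\sum_W\mu(W)m(W)=1$. Both variables range over compact convex sets, and $\Phi$ is continuous, concave in $d$ and linear in $\mu$. By Lemma~\ref{l:compare}~(b), we have $\max_d\min_\mu\Phi\le2\oal_1^2$. By the minimax theorem, we can therefore fix $\mu$ such that $\Phi(d,\mu)\le2\oal_1^2$ for all $d$.

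Define $F:X\to\ell^1(\W_1)$ by $F(x)=(\mu(W)1_W(x))_W$, and put
\[
r(x)=\|F(x)\|_1,\quad\sigma(x,y)=\|F(x)-F(y)\|_1,\quad s(x,y)=r(x)+r(y).
\]
Then $|r(x)-r(y)|\le\sigma(x,y)\le s(x,y)$, $\sum_xr(x)m(x)=1$, and
\[
\Phi(d,\mu)=\frac12\sum_{x,y\in X}b(x,y)\Big(d\sigma-\frac12d^2s\Big)(x,y).
\]
We choose $d=\sigma/(s+\sigma)$, with $0/0=0$ here and below. In terms of the families $\mathcal A_x=\{W\in\W_1\mid x\in W\}$,
\[
2d(x,y)=\frac{\mu(\mathcal A_x\triangle\mathcal A_y)}{\mu(\mathcal A_x\cup\mathcal A_y)},
\]
which is the pseudo metric of Marczewski and Steinhaus \cite{MS}. We have $d=\vartheta\sigma/s$ with $1/2\le\vartheta\le1$, and $\vartheta-\vartheta^2/2\ge3/8$ in this range. Hence,
\begin{equation}\label{e:E}
E:=\frac12\sum_{x,y\in X}b(x,y)\frac{\sigma(x,y)^2}{s(x,y)}\le\frac83\Phi(d,\mu)\le\frac{16}3\,\oal_1^2.
\end{equation}

\emph{Step 2: Truncation.} Since $(\sqrt{r(x)}-\sqrt{r(y)})^2\le\sigma(x,y)^2/s(x,y)$, we have $Q(\sqrt r)\le E$. As $\|\sqrt r\|=1$, it follows that
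\begin{equation}\label{e:r}
\sum_{x\in X}m(x)|r(x)-1|\le\|\sqrt r-1\|\,\|\sqrt r+1\|=2\Var(\sqrt r)^{\frac12}\le2\sqrt{E/\lm_1}.
\end{equation}
Let $G=F/(r\vee1)$. If $r(x)\ge r(y)$, then
\[
\|G(x)-G(y)\|_1\le\frac{\sigma(x,y)}{r(x)\vee1}+r(y)\Big(\frac1{r(y)\vee1}-\frac1{r(x)\vee1}\Big)\le\frac{2\sigma(x,y)}{r(x)\vee1},
\]
and $(r(x)\vee1)^2\ge r(x)\ge s(x,y)/2$. Thus,
\[
\|G(x)-G(y)\|_1^2\le8\,\sigma(x,y)^2/s(x,y),\qquad x,y\in X.
\]
Take $T$ as in \eqref{e:CNR} for $Y=G(X)$. Applying the definition of $\lm_1$ to each coordinate of $T\circ G$, we get
\[
\sum_{x,y\in X}m(x)m(y)\|TG(x)-TG(y)\|_2^2\le16\kappa^2E/\lm_1.
\]
By \eqref{e:CNR} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:G}
\sum_{x,y\in X}m(x)m(y)\|G(x)-G(y)\|_1\le4\kappa\sqrt{E/\lm_1}.
\end{equation}

\emph{Step 3: Conclusion.} Since $m(W)\le1/2$ on $\W_1$,
\[
\sum_{x,y\in X}m(x)m(y)\sigma(x,y)=\sum_{W\in\W_1}2\mu(W)m(W)(1-m(W))\ge1.
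\]
Moreover, $\|F(x)-G(x)\|_1=(r(x)-1)_+$. Because $r$ has mean one, $2\sum_xm(x)(r(x)-1)_+$ equals the left hand side of \eqref{e:r}. So the triangle inequality, \eqref{e:r} and \eqref{e:G} give $1\le(2+4\kappa)\sqrt{E/\lm_1}$. With \eqref{e:E} we arrive at
\[
\lm_1\le\frac{16}3(2+4\kappa)^2\,\oal_1^2,
\]
which is the upper bound. Its optimality is shown by the next example.
\end{proof}

\begin{eg}
Consider the cube $X=\{0,1\}^k$, $k\ge2$, with unit edge weights. Before normalization, let $m\equiv1$. Then $\lm_1(L)=2$. We sum over the $2k$ half-cubes $W$ obtained by fixing one coordinate. Each vertex lies in $k$ of them, and each edge leaves two of them. Hence, for every $d$,
\[
\sum_W|\partial W|_d=\sum_{x,y\in X}b(x,y)d(x,y)\le\sum_{x\in X}\sqrt{k\,m_d(x)}\le\frac1{\sqrt k}\sum_W(m\vee m_d)(W).
\]
So $\oal_1^2\le1/k$, that is, $\lm_1(L)\ge2(\log_2N)\,\oal_1^2$.

Each edge lies inside $k-1$ half-cubes, so it contributes at most $2\rho-(k-1)\rho^2\le1/(k-1)$ to $\sum_WP_\rho(W)$. This gives $\beta_\rho(\W_1)\le1/(2k-2)$ for all $\rho\in\mathcal R$. Thus, the analogue of Theorem~\ref{t:identity} for the spectral gap is false.
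\end{eg}

\section{Intrinsic metrics do not suffice}\label{s:example}
In \cite[Example~3.7]{BKW} one has $\lm_0(L)>0$ and $\al_d=0$ for one particular intrinsic metric. We close with an antitree with attached cliques on which this happens for all of them.

\begin{thm}\label{t:example}
There is a connected, locally finite graph with $b:X\times X\to\{0,1\}$ and $m\equiv1$ such that $\lm_0(L)\ge2/5$ and $L$ has purely discrete spectrum, while $\al_d(X\setminus K)=0$ for every intrinsic metric $d$ and every finite set $K$.
\end{thm}
\begin{proof}
For $r\ge0$ let $s_r=2^{3^r}$, and put $s_{-1}=0$. Let $X$ be the disjoint union of sets $S_r$ and $Y_r$, $r\ge0$, with $\#S_r=s_r$ and $\#Y_r=s_{r+1}=s_r^3$. Join each vertex of $S_r$ to each vertex of $S_{r+1}\cup Y_r$, and join any two distinct vertices of $Y_r$.

If $d$ is intrinsic, then the Cauchy--Schwarz inequality gives
\[
\frac{|\partial Y_r|_d}{m(Y_r)}\le\frac1{s_r^3}\sum_{x\in S_r}\big(s_r^3\,m_d(x)\big)^{\frac12}\le s_r^{-\frac12}\longrightarrow0.
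\]
The sets $Y_r$ are disjoint, so $\al_d(X\setminus K)=0$ for all finite $K$.

Now let $h=4\cdot2^{-r}$ on $S_r$ and $h=5\cdot2^{-r}$ on $Y_r$. The pseudo metric $\rho_h$ equals $1/2$ between $S_r$ and $S_{r+1}$, equals $1/5$ between $S_r$ and $Y_r$, and vanishes within $Y_r$. We compute
\[
\sum_{y\sim x}\Big(1-\frac{h(y)}{h(x)}\Big)=
\begin{cases}s_r/5,&x\in Y_r,\\ s_{r+1}/4-s_{r-1},&x\in S_r.\end{cases}
\]
Both values are at least $s_r/5$. By Lemma~\ref{l:div}, we have $\beta_{\rho_h}\ge2/5$ and $\beta_{\rho_h,\infty}=\infty$. Theorems~\ref{t:identity} and~\ref{t:ess} finish the proof.
\end{proof}

The estimate on $|\partial Y_r|_d$ does not use the triangle inequality, so it also covers the edge lengths of \cite{CW,KM}. The Cheeger constant of the normalized Laplacian from \cite{DK} vanishes as well, since $Q(1_{Y_r})/n(Y_r)=s_r/(s_r^3+s_r-1)\to0$.

\end{document}
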